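\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\qf}[1]{\langle #1\rangle}
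\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Anisotropy of involutions]
{Anisotropy of involutions over function fields of surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove Karpenko's anisotropy conjecture over every field of transcendence
degree at most $2$ over a finite field of odd characteristic.
Over such a field, an anisotropic orthogonal involution stays anisotropic over
all odd degree extensions, and therefore over the generic splitting field of
the algebra.
The analogous statement holds for symplectic involutions.
The proof converts isotropy into a divisibility problem in degree $3$ Galois
cohomology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a field of characteristic different from $2$, $A$ a central simple
$F$-algebra, and $\sigma$ an involution of the first kind on $A$.
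Suppose that $F$ has transcendence degree at most $2$ over a finite field, for
instance $F=\F_q(x,y)$.
The main result of this paper, the {\em Anisotropy Theorem} (Theorem
\ref{main}), says that if $\sigma$ is anisotropic, then it remains so over
every finite extension of $F$ of odd degree.
No condition is imposed on the algebra or on the Galois closure of the
extension.

Our reference for involutions is \cite{KMRT}.
Write $A=\End_D(V)$ with $D$ a division algebra, so that $\sigma$ is adjoint to
a hermitian or skew-hermitian form on $V$.
Then $\sigma$ is {\em anisotropic} if this form is.

The Isotropy Theorem of Karpenko, Tignol, and Karpenko--Zhykhovich
(\cite{Kiso}, \cite{KZ}) allows one to split the algebra generically without
creating isotropy, at the price of an extension of odd degree.
Karpenko conjectured in \cite[Conjecture 5.2]{Kaniso} that for orthogonal
involutions this extension is not needed.
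Equivalently, Springer's theorem on quadratic forms should extend to such
involutions; see \cite[\S7]{ABGV} and the survey \cite{BQ}.
Theorem \ref{main} proves the conjecture, and its symplectic analogue, over the
fields above.

Here is what was known.
Bayer-Fluckiger and Lenstra \cite{BL} proved that hyperbolicity descends along
odd degree extensions.
Parimala, Sridharan, and Suresh \cite{PSS} proved the conjecture for algebras
of index $2$, and Black and Qu\'eguiner-Mathieu \cite{BQ} for algebras of
degree $12$.
Nokhodkar \cite{Nok} recently treated {\em Galois} extensions of odd degree.
Wu \cite{Wu} settled the case of function fields of $p$-adic curves with $p$
odd, by means of a local-global principle obtained from patching.
As far as we know, the conjecture had not been established over any finitely
generated field having a division algebra of exponent $2$ and index greater
than $2$.

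We do not prove the conjecture over an arbitrary field, and we do not treat
unitary involutions.
Over the fields considered here, algebras of exponent $2$ have index at most
$4$ by a theorem of Lieblich \cite{Lie}, and a count of variables bounds the
degree of an anisotropic involution.
The orthogonal cases left open by the results above are those of index $4$ and
degree $16$ or $20$.
They are the substance of this paper.

The proof goes as follows.
Let $D=Q\otimes Q'$ be a product of two quaternion algebras, and let $h$ be a
hermitian form of orthogonal type over $D$ which is isotropic over an odd
degree extension.
Over the function field of the conic of $Q$ the index drops to $2$, and
\cite{PSS} applies.
In Section \ref{conic} we deduce that $h\simeq W\perp\qf{1,-\mu}$ for some form
$W$ and some $\mu\in F^\times$.

A subform $\qf c$ of $W$ of rank $1$ has a Clifford algebra $Q_c$, which is a
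quaternion algebra over a quadratic \'etale $F$-algebra $Z$.
In Section \ref{three} we show that $\qf{c,1,-\mu}$ is isotropic if and only if
$$
[Q]\cdot(\mu)=\cores_{Z/F}\big([Q_c]\cdot(\zeta)\big)
\quad\text{in } H^3(F,\Z/2\Z)
$$
for some $\zeta\in Z^\times$.
For a fixed $c$ this condition is insensitive to odd degree extensions.
The difficulty is that the element $c$ provided by the hypothesis is defined
only over the extension, and we have to find another one over $F$.

Local solutions exist by Section \ref{complete}, which follows the method of
\cite{Wu}.
In Section \ref{choice} we approximate them along a divisor on a smooth
projective model of $F$.
The resulting local classes $[Q_c]\cdot(\zeta)$ need not satisfy the
reciprocity laws required to glue them.
We use the freedom in the choice of $c$ to create, on each curve where
reciprocity can fail, a point at which the failure can be corrected.
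This is possible as soon as $W$ has rank at least $2$.
Theorems of Kato \cite{Kato} and of Parimala and Suresh \cite{PS}, recalled in
Section \ref{surfaces}, then produce a global $\zeta$.

\section{Forms split by a conic}
\label{conic}

In this section and the next, $F$ is any field of characteristic $\ne2$.
We write $H^i(F)$ for $H^i(F,\Z/2\Z)$, $I^i(F)$ for the powers of the
fundamental ideal of the Witt ring, and $\pf{a_1,\dots,a_i}$ for
$\qf{1,-a_1}\otimes\dots\otimes\qf{1,-a_i}$.

Let $D=Q\otimes Q'$ be a biquaternion division algebra.
Let $\theta$ be the tensor product of the canonical involutions of $Q$ and
$Q'$; it is orthogonal of trivial discriminant.
By a {\em form} we mean a non-degenerate hermitian form over $(D,\theta)$ or
over a scalar extension $(D_E,\theta_E)$.
A quadratic form $\gamma$ over $F$ extends to a form $\gamma_D$.
A form {\em contains a hyperbolic plane} if $\qf{1,-1}_D$ is an orthogonal
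summand of it.
When $D_E$ is a division algebra, this just means that the form is isotropic.

Let $C$ be the conic and $n_Q$ the norm form of $Q$.
As in \cite{PSS}, we work with vector bundles on $C$.

\begin{lemma}
\label{kernel}
A form which is hyperbolic over $F(C)$ is Witt equivalent to $\gamma_D$ for
some quadratic form $\gamma$ over $F$.
\end{lemma}

\begin{proof}
Over a separable closure $F_s$, write $Q_{F_s}=\End(S)$, where $S$ is a plane
with an alternating form $\det$.
The Galois action on $Q_{F_s}$ lifts to semilinear maps of $S$ preserving
$\det$.
These compose up to signs, which form a $2$-cocycle $\epsilon$.
Define $S'$ and $\epsilon'$ in the same way for $Q'$.

By Morita theory and Galois descent, forms over $(D,\theta)$ correspond to
quadratic $F_s$-spaces with a semilinear action twisted by
$\epsilon\epsilon'$.
Up to a fixed scalar, $\gamma_D$ corresponds to $\gamma\otimes S\otimes S'$.
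Likewise, symplectic spaces with an action twisted by $\epsilon'$ correspond to
hermitian forms over $Q'$ with its canonical involution.
The latter can be diagonalized with entries in $F$, so every such symplectic
space has the shape $\gamma\otimes S'$.

Let $(V,b)$ be the quadratic space corresponding to our form.
By hypothesis there is a Galois stable lagrangian subbundle
$\cU\subset V\otimes\cO$ on $C_{F_s}=\PS(S)$.
Put
$$
N:=H^0(\cU^\vee)^*,\qquad G:=H^0(\cU^\vee(-1))^*.
$$
The action on $N$ is twisted by $\epsilon\epsilon'$, and the action on $G$ by
$\epsilon'$.
A non-zero $x\in S$ and a vector $u$ in the fiber of $\cU$ at $x$ define
evaluation functionals $[u]\in N$ and $[x,u]\in G$.
These span $N$ and $G$.

The section $b(u,u')$ of $\cU^\vee\boxtimes\cU^\vee$ vanishes on the diagonal.
Therefore
$$
b(u,u')=\det(x,x')\cdot g([x,u],[x',u'])
$$
for a unique bilinear form $g$ on $G$, which is alternating.
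We check that $g$ is non-degenerate.
The exact sequence $0\to\cU\to V\otimes\cO\to\cU^\vee\to0$ and Serre duality
give a map
$$
G^*=H^0(\cU^\vee(-1))\to H^1(\cU(-1))\simeq G.
$$
The section $g([x,u],\,\cdot\,)$ of $\cU^\vee(-1)$ lifts to the rational
section $x'\mapsto u/\det(x,x')$ of $V\otimes\cO(-1)$, whose only pole is a
simple pole at $x$.
Taking the residue, we see that the above map sends $g([x,u],\,\cdot\,)$ to
$[x,u]$, up to a fixed sign.
So $g$ is non-degenerate.

Consider the equivariant linear map
$$
N\to V\oplus(S\otimes G),\qquad [u]\mapsto(u,\,x\otimes[x,u]).
$$
Its second component is dual to the multiplication of sections.
Its image is totally isotropic for $b\perp-(\det\otimes g)$.
Write $\cU=\bigoplus_{i=1}^l\cO(-k_i)$ with $k_i\geq0$, and decompose $N$
accordingly.
The second component is injective on the sum of the summands with $k_i>0$.
It vanishes on the sum of the others, where the first component is injective.
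So the map is injective.
Finally, $\dim V=2l$, $\dim G=\sum k_i$, and $\dim N=l+\sum k_i$.
Hence $N$ is a lagrangian, and $V$ is Witt equivalent to
$S\otimes G\simeq\gamma\otimes S\otimes S'$.
\end{proof}

\begin{prop}
\label{decomp}
Assume that $I^4(F)=0$.
\begin{enumerate}
\item
For any $\gamma\in I^2(F)$, the form $\gamma_D$ is hyperbolic.
\item
If a form $h$ of rank $m$ is isotropic over an odd degree extension $L/F$, then
$h\simeq W\perp\qf{1,-\mu}_D$ for some $\mu\in F^\times$ and some form $W$ of
rank $m-2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)
The hermitian form $\gamma_Q$ over $Q$ has hyperbolic trace form
$\gamma\otimes n_Q$.
So $\gamma_Q$ is hyperbolic by Jacobson's theorem, and so is $\gamma_D$.

(2)
The algebra $D_{F(C)}$ has index $2$.
By \cite[Theorem 3.5]{PSS}, the Witt index of $h$ is the same over $F(C)$ and
over $L(C)$.
Thus $h_{F(C)}$ contains a hyperbolic plane.
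By \cite[Theorem 2.2]{PSS}, the anisotropic part of $h_{F(C)}$ is extended from
a form $W$ over $F$.
Its rank is at most $m-2$.
By Lemma \ref{kernel}, $h$ is Witt equivalent to $W\perp\gamma_D$ for some
$\gamma$.

If $\dim\gamma$ is odd, then $W$ has rank at most $m-3$, and we move one
diagonal entry of $\gamma$ into $W$.
We may therefore assume that $\dim\gamma$ is even.
After adding hyperbolic planes, $W$ has rank $m-2$.
Now $\gamma\equiv\qf{1,-\mu}$ modulo $I^2(F)$ for some $\mu$, and we conclude
by (1) and Witt cancellation.
\end{proof}

\section{Forms of rank three}
\label{three}

We fix $\mu\in F^\times$ and set
$$
\xi:=\qf{1,-\mu}_D,\qquad \eta:=[Q]\cdot(\mu)\in H^3(F).
$$
If $\eta_E=0$ for a field extension $E/F$, then $\mu$ is a reduced norm of
$Q_E$, and $\xi_E$ is hyperbolic.

Let $c\in D_E$ be symmetric and invertible.
We write $Q_c$ for the Clifford algebra of the involution adjoint to $\qf c$.
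It is a quaternion algebra over a quadratic \'etale $E$-algebra $Z_c$ of
discriminant $\Nrd(c)$.
By \cite[(15.7)]{KMRT}, the $E$-algebra $Q_c$ determines the involution and has
the same automorphism group, and $\cores[Q_c]=[D_E]$.

\begin{dfn}
We define $\Lambda_E(c)\subset H^3(E)$ as the subgroup of the elements
$\cores_{Z_c/E}([Q_c]\cdot(\zeta))$ with $\zeta\in Z_c^\times$.
It contains $[D_E]\cdot H^1(E)$ by the projection formula.
\end{dfn}

Let $X$ be the Severi-Brauer variety of $D$.
The kernel of $H^2(E)\to H^2(E(X))$ is generated by $[D_E]$ (Amitsur).
Since $D_E$ has exponent at most $2$ and index at most $4$, we also have
\begin{equation}
\label{peyre}
\operatorname{Ker}\big(H^3(E)\to H^3(E(X))\big)=[D_E]\cdot H^1(E),
\end{equation}
see \cite{Pey} and \cite{Kcodim}.
Over a splitting field of $D$, forms become quadratic forms, up to a common
scalar factor.

\begin{lemma}
\label{arason}
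Assume that $D_E$ is split.
Then $\xi_E$ lies in $I^3(E)$ and has Arason invariant $\eta_E$.
For $\zeta\in Z_c^\times$, the form $\pf{N(\zeta)}\otimes\qf c$ lies in
$I^3(E)$ and has Arason invariant $\cores([Q_c]\cdot(\zeta))$.
\end{lemma}

\begin{proof}
Since $Q_E\simeq Q'_E$, the involution $\theta_E$ is adjoint to $n_Q$.
This gives the first statement.
For the second, write $\qf c$ as $\lambda\qf{1,-s,-t,st\delta}$, where $\delta$
is the discriminant of $Z_c$.
Then $Q_c\simeq(s,t)_{Z_c}$.
As $\pf{N(\zeta),\delta}$ is hyperbolic, $\pf{N(\zeta)}\otimes\qf c$ is Witt
equivalent to $\lambda\pf{N(\zeta),s,t}$.
We conclude by the projection formula.
\end{proof}

\begin{prop}
\label{criterion}
\begin{enumerate}
\item
If $\qf c\perp\xi_E$ contains a hyperbolic plane, then
$\eta_E\in\Lambda_E(c)$.
\item
If $I^4(F)=0$, $c\in D$, and $\eta\in\Lambda_F(c)$, then $\qf c\perp\xi$ is
isotropic.
\end{enumerate}
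\end{prop}

\begin{proof}
(1)
By Witt cancellation, $\xi_E\simeq\qf{-c,c'}$ for some $c'$.
Since $\xi_{E(X)}$ lies in $I^3$, we have $Z_c\simeq Z_{c'}=:Z$, and the
algebras $Q_c$ and $Q_{c'}$ become isomorphic over $Z\otimes E(X)$.
So their classes differ by $0$ or $[D]$ on each factor of $Z$.
Both have corestriction $[D_E]$.
It follows that $Q_{c'}$ is isomorphic to $Q_c$ or to its conjugate.
Therefore $\qf{c'}\simeq\qf{\nu c}$ for some $\nu\in E^\times$.

Let $\delta=\Nrd(c)$.
The Clifford invariant of $\xi_{E(X)}$ is $(\delta)\cdot(\nu)$.
It vanishes, so that $(\delta)\cdot(\nu)$ is $0$ or $[D_E]$ in $H^2(E)$.
Suppose that it is not $0$.
Then $Z$ is a field splitting $D$, and $Q_c$ is isomorphic to its conjugate.
So $\qf c$ has an improper similitude.
Its multiplier $\nu_0$ satisfies $(\delta)\cdot(\nu_0)=[D_E]$ by
\cite[(13.38)]{KMRT}, and we replace $\nu$ by $\nu\nu_0$.

In all cases we get $\nu=N(\zeta)$ with $\zeta\in Z^\times$.
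By Lemma \ref{arason}, the class $\eta-\cores([Q_c]\cdot(\zeta))$ vanishes over
$E(X)$.
We conclude by (\ref{peyre}).

(2)
Write $\eta=\cores([Q_c]\cdot(\zeta))$ and put
$\xi':=\pf{N(\zeta)}\otimes\qf c$.
By Lemma \ref{arason}, over $F(X)$ the forms $\xi$ and $\xi'$ lie in $I^3$ and
have the same Arason invariant.

The involution adjoint to $\xi$ has degree $8$ and trivial discriminant.
The two components of its Clifford algebra are split by $F(X)$, and their
classes add up to $[D]$.
So one of them is split.
By triality \cite[(42.3)]{KMRT}, there is an $8$-dimensional quadratic form
$q\in I^2(F)$ such that the algebra with involution adjoint to $\xi$ is a
component of $C_0(q)$.
The two components of $C_0(q)$ are isomorphic, since a reflection exchanges
them.
Over $F(X)$, the form $q$ is similar to a $3$-fold Pfister form, so that it is
similar to $\xi_{F(X)}$ by \cite[(35.1)]{KMRT}.
Define $q'$ in the same way for $\xi'$.

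The form $q\perp-q'$ lies in $I^3(F)$, and its Arason invariant vanishes over
$F(X)$.
By (\ref{peyre}), this invariant is $[D]\cdot(\lambda)$ for some $\lambda$.
Then $q\perp-\lambda q'$ has trivial Arason invariant and lies in $I^4(F)=0$.
Thus $q$ and $q'$ are similar, and so are $\xi$ and $\xi'$.
By Proposition \ref{decomp}(1), every scalar is a similarity factor of $\xi$.
Hence $\xi\simeq-\xi'$, and this form represents $-c$.
\end{proof}

\section{Isotropy over complete fields}
\label{complete}

From here until Theorem \ref{main}, $F$ is the function field of a smooth
connected projective surface $\cX$ over a finite field $k$ of odd
characteristic.
For a curve $w\subset\cX$, we write $F_w$ for the completion of $F$ and
$\kappa(w)$ for its residue field.
For a closed point $P$, we write $\hO_P$ for the completed local ring, $\fm_P$
for its maximal ideal, and $F_P$ for its field of fractions.

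Recall that over a $C_i$-field, $l$ quadratic forms in more than $2^il$
variables have a common non-trivial zero, \cite[Chapter 5]{Pf}.
The field $F$ is $C_3$; in particular, $I^4(F)=0$.

\begin{dfn}
A {\em test field} is a field containing $F$, complete with respect to a
non-trivial real valuation, whose residue field is $C_2$.
\end{dfn}

For example, $F_w$ is a test field.
The next lemma is proved as in \cite{Wu}.

\begin{lemma}
\label{larmour}
A form which is isotropic over an odd degree extension of $F$ contains a
hyperbolic plane over every test field.
\end{lemma}

\begin{proof}
Let $E$ be a test field with residue field $\kappa$.
It suffices to show that an anisotropic hermitian form over a central division
$E$-algebra $D_0$ with orthogonal involution stays anisotropic over any odd
degree extension $E'/E$.

Let $\Gamma$ be the value group and $\overline D_0$ the residue algebra of
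$D_0$.
Diagonalize the form and group its entries according to the class of their
value in $\Gamma/2\Gamma$.
Each group gives a residue form, which is hermitian for some involution on
$\overline D_0$.
By \cite{Lar}, the form is anisotropic if and only if all its residue forms
are.

The residue field $\kappa'$ of $E'$ has odd degree over $\kappa$, and the
ramification index is odd, whereas $\dim_ED_0$ is a power of $2$.
So the residue algebra of $D_0\otimes E'$ is $\overline D_0\otimes\kappa'$, and
its value group contains $\Gamma$ with odd index; see \cite{TW}.
Distinct classes in $\Gamma/2\Gamma$ therefore stay distinct.
It remains to check that each residue form stays anisotropic over $\kappa'$.

If the residue involution is of the first kind, then $\overline D_0$ has degree
at most $2$ because its center is $C_2$, and \cite{PSS} applies.
Suppose that it is unitary, and let $d=\deg\overline D_0$.
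Isotropy in rank $m$ amounts to $d^2$ quadratic equations in $2md^2$ variables
over a $C_2$-field.
So an anisotropic residue form has rank at most $2$.
Rank $1$ is clear, and rank $2$ is covered by \cite{BL}.
\end{proof}

We use Mehmeti's version \cite{Meh} of the local-global principle of Harbater,
Hartmann, and Krashen \cite{HHK}.
Let $E$ be the function field of a curve over a complete non-trivially valued
ultrametric field $K$.
Let $Y$ be a smooth $E$-variety with an action of a connected rational linear
algebraic group, transitive on points over every field extension of $E$.
Then $Y(E)\ne\emptyset$ as soon as $Y$ has a point over the completion of $E$
at every non-trivial real valuation which extends the valuation of $K$ or is
trivial on $K$.

\begin{lemma}
\label{points}
If a form $h$ of rank at least $3$ contains a hyperbolic plane over every test
field, then it contains one over $F_P$ for every closed point $P$.
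\end{lemma}

\begin{proof}
Let $x\in F$ be one of a pair of local parameters at $P$.
Put $K=k((x))$, and let $E$ be the composite of $F$ and $K$ in $F_P$.
This is the function field of a curve over $K$.
The residue fields of the valuations above are local fields of positive
characteristic, global function fields, or algebraic extensions of $k$.
So the completions are test fields.

Let $Y$ be the variety of totally isotropic submodules of $h$ of reduced
dimension $4$.
It is projective homogeneous under the special orthogonal group of $h$, which
is rational by the Cayley transform.
Transitivity on points is the conjugacy theorem for parabolic subgroups.
Thus $Y(E)\ne\emptyset$.
\end{proof}

\section{Degree three cohomology of surfaces}
\label{surfaces}

By a {\em prime at $P$} we mean a height one prime $\fp$ of $\hO_P$.
We write $F_\fp$ for the corresponding completion of $F_P$.
Its residue field is a local field, so that the residue map identifies
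$H^3(F_\fp)$ with $\Z/2\Z$.
The image in $\Z/2\Z$ of a class in $H^3(F_P)$ is its {\em invariant} at $\fp$.

\begin{thm}[{\cite{Kato}, \cite{Sai}}]
\label{kato}
\begin{enumerate}
\item
A class in $H^3(F_P)$ is determined by its invariants, and their sum is $0$.
\item
The residue map $H^3(F)\to\bigoplus_wH^2(\kappa(w))$ is injective.
Its image consists of the families such that, for each closed point $P$, the
local invariants at the branches through $P$ have sum $0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{PS}}]
\label{ps}
Let $\beta\in H^2(F)$ be the class of a quaternion algebra, and let
$\alpha\in H^3(F)$.
If $\alpha\in\beta\cdot H^1(F_v)$ over the completion $F_v$ at every discrete
valuation $v$ of $F$, then $\alpha\in\beta\cdot H^1(F)$.
\end{thm}

Only divisorial valuations matter in Theorem \ref{ps}.
Any other discrete valuation has residue field algebraic over $k$, and then
$H^3(F_v)=0$.

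Let $Z$ be a quadratic \'etale $F$-algebra.
We put $Z_w=Z\otimes F_w$ and $Z_P=Z\otimes F_P$.
The {\em sheets} over $w$ are the one or two extensions of the valuation $w$ to
the factors of $Z$.
Sheets over a prime at $P$ are defined in the same way using $Z_P$.
A class in $H^3(Z_P)$ has an invariant at each sheet over $\fp$, and these add
up to the invariant of its corestriction at $\fp$.
If $w$ is smooth and passes through $P$, the sheets over the prime defined by
$w$ at $P$ correspond to the places above $P$ of the global fields $\kappa(v)$,
where $v$ runs over the sheets over $w$.

\begin{lemma}
\label{glue}
Let $\Sigma\subset\cX$ be a finite union of smooth curves, and let
$B\subset\Sigma$ be a finite set of closed points.
For $P\in B$, let $\alpha_P\in H^3(Z_P)$ have invariant $0$ at all sheets over
primes outside $\Sigma$.
Put $\alpha_P=0$ for $P\notin B$.
For a sheet $v$ over a component of $\Sigma$, let $n_v\in\Z/2\Z$ be the sum of
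the invariants of the classes $\alpha_P$ at the places of $\kappa(v)$.
If all $n_v$ are $0$, then there is $\alpha\in H^3(Z)$ such that
\begin{enumerate}
\item
at each sheet $v$ over $\Sigma$, the residue $\partial_v\alpha$ has the local
invariants prescribed by the $\alpha_P$;
\item
$\alpha$ has no residue at the sheets over the other curves of $\cX$;
\item
$\alpha=\alpha_P$ over the completion of $Z$ at any divisorial valuation
centered at a closed point $P\in\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth projective model $\cZ$ of $Z$ with a morphism to $\cX$.
We define $\beta_v\in H^2(\kappa(v))$ for every curve $v\subset\cZ$.
If $v$ is a sheet over $\Sigma$, let $\beta_v$ have the prescribed local
invariants; it exists by class field theory because $n_v=0$.
If $v$ is a sheet over another curve, let $\beta_v=0$.
If $v$ is contracted to a point $P$, let $\beta_v=\partial_v\alpha_P$.
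This makes sense because $\cZ\times_\cX\Spec\hO_P$ is a regular scheme with
ring of rational functions $Z_P$.

Let $z\in\cZ$ be a closed point above $P$.
By construction, the invariants of $\alpha_P$ at the primes at $z$ are the
local invariants of the $\beta_v$ at the branches through $z$, and are $0$ at
all other primes.
Their sum is $0$ by Theorem \ref{kato}(1).
By Theorem \ref{kato}(2) there is $\alpha\in H^3(Z)$ with residues $\beta_v$.
By Theorem \ref{kato}(1) again, $\alpha=\alpha_P$ over the fraction field of
$\hO_z$.
A divisorial valuation centered at $P$ is either a curve on $\cZ$, or its
completion contains one of these fraction fields.
In the first case a degree $3$ class over the completion is determined by its
residue.
So (3) holds in both cases.
\end{proof}

\begin{lemma}
\label{norms}
Let $E=F_\fp$, and let $c\in D_E$ be symmetric and invertible.
If $\zeta\in Z_c^\times$ satisfies $\cores([Q_c]\cdot(\zeta))=0$, then $\zeta$
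is the product of a reduced norm of $Q_c$ and a reduced norm of $D_E$.
\end{lemma}

\begin{proof}
If $[Q_c]\cdot(\zeta)=0$, then $\zeta$ is a reduced norm of $Q_c$.
Otherwise the corestriction is not injective, so that $Z_c=E\times E$ and
$Q_c=Q_1\times Q_2$, and both components of $[Q_c]\cdot(\zeta)$ are non-zero.
A group is not the union of two proper subgroups.
So there is $f\in E^\times$ with $[Q_i]\cdot(f)\ne0$ for $i=1,2$.
Then $\zeta/f$ is a reduced norm of $Q_c$, and $[D]\cdot(f)=0$.

Over the local residue field of $E$, every quaternion algebra is split by every
quadratic extension.
It follows that $D_E$ has index at most $2$.
Hence $f$ is a reduced norm of $D_E$.
\end{proof}

\section{Choice of a subform of rank one}
\label{choice}

Let $h=W\perp\xi$, where $W=\qf{c_1,\dots,c_r}$.
Write $Q=(a,b)$ and $Q'=(a',b')$.
The standard basis of $D$ gives coordinates on $D^r$.
For $e\in D^r$ we put
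$$
c(e):=W(e,e),\qquad \delta(e):=\Nrd c(e).
$$

After blowing up $\cX$, we find a non-empty divisor $\Sigma$ with smooth
components and normal crossings, outside of which $a,b,a',b',\mu$, and
$\Nrd(c_i)$ are units and the coordinates of the $c_i$ are regular.
Outside $\Sigma$, therefore, $D$ extends to an Azumaya algebra and $W$ to a
unimodular form.

Let $P\in\Sigma$, and let $u\in\hO_P$ be a non-square constant.
A product of two constants vanishes in $H^2$, and $(x)\cdot(x)=(-1)\cdot(x)$.
This gives the following description over $F_P$.
If $\Sigma$ is smooth at $P$ with equation $x$, then $\eta=0$ and $[D]$ is a
multiple of $(u)\cdot(x)$.
If $P$ is a {\em crossing}, with equation $xy$, then $\eta$ is a multiple of
$(u)\cdot(x)\cdot(y)$, and $[D]$ is a combination of $(u)\cdot(x)$,
$(u)\cdot(y)$, and $(x)\cdot(y)$.

We blow up the crossings at which $[D]=(u)\cdot(xy)$, and add the exceptional
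curves to $\Sigma$.
(These are chilly points in the terminology of Saltman \cite{Sal}.)
Since $D$ is unramified along the exceptional curves, no such crossing remains.

\begin{lemma}
\label{f}
Let $P\in\Sigma$.
Let $f\in\hO_P$ be a product of generators of primes outside $\Sigma$ whose
residue fields split $D$.
Then $[D]\cdot(f)=0$ or $[D]\cdot(uf)=0$ in $H^3(F_P)$.
\end{lemma}

\begin{proof}
The class $[D]\cdot(f)$ can have a non-zero invariant only at a branch of
$\Sigma$ where $D$ is ramified.
By Theorem \ref{kato}(1), it is $0$ unless there are two such branches, in
which case it is $0$ or $(u)\cdot(x)\cdot(y)$.
In that case $[D]$ involves $(x)\cdot(y)$, because $[D]\ne(u)\cdot(xy)$.
So $[D]\cdot(u)=(u)\cdot(x)\cdot(y)$.
\end{proof}

A real valuation $v$ centered at a crossing $P$ is {\em monomial} if the value
of any polynomial in $x,y$ with constant coefficients is the least value of its
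terms.
The same then holds for power series, so that a complete field with such a
valuation contains $F_P$.
An element $s\in\hO_P$ prime to $xy$ has a term which is a power of $x$ and a
term which is a power of $y$.
So there is a constant $C_s$ such that
\begin{equation}
\label{bound}
v(s)\leq C_s\cdot v(\fm_P)\quad\text{for all monomial $v$,}
\end{equation}
where $v(\fm_P)=\min(v(x),v(y))$.

\begin{lemma}
\label{skeleton}
Let $E$ be a test field over which $\xi$ is not hyperbolic.
Then the valuation $v$ of $E$ is centered at the generic point of a component
of $\Sigma$, or it is monomial and centered at a crossing.
\end{lemma}

\begin{proof}
We have $\eta_E\ne0$.
If the center were outside $\Sigma$, then $\eta_E$ would be a symbol of units,
and would vanish because the residue field is $C_2$.
Suppose that the center is a closed point $P\in\Sigma$.
Every unit at $P$ is a constant times a square in $E$.
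As above, it follows that $P$ is a crossing and that
$\eta_E=(u)\cdot(x)\cdot(y)$.
If $v$ is not monomial, then for some coprime positive $i,j$ the element
$x^i/y^j$ is a unit whose residue is algebraic over $k$.
So it is a constant times a square.
One of $i,j$ is odd, and we get $\eta_E=0$, a contradiction.
\end{proof}

Let $B\subset\Sigma$ be a finite set of closed points meeting every component.
Let $R$ be the semilocal ring of $\cX$ at $B$, and let $\pi\in R$ be an
equation of $\Sigma$.
Put $n=16r$, so that $R^n\subset F^n=D^r$.

\begin{lemma}
\label{hensel}
For $l$ large enough, the polynomial $\Delta(e):=\pi^l\delta(e)^4$ has
coefficients in $R$ and has the following property.
Let $E$ be a test field whose valuation $v$ is non-negative on $R$, and let
$e\in E^n$ have integral coordinates.
If $\Delta(e)\ne0$ and all coordinates of $\varepsilon\in E^n$ have value
greater than $v(\Delta(e))$, then $\qf{c(e+\varepsilon)}\simeq\qf{c(e)}$.
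\end{lemma}

\begin{proof}
Put $z=c(e)^{-1}c(e+\varepsilon)-1$.
For $l$ large, the product of $\Delta(e)$ with any non-leading coefficient of
the reduced characteristic polynomial of $z$ is a polynomial in $e$ and
$\varepsilon$ over $R$ which vanishes for $\varepsilon=0$.
So these coefficients have positive value.
The binomial series then gives $s\in E[z]$ with $s^2=1+z$.
Since $\theta(z)c(e)=c(e)z$, we have $\theta(s)c(e)s=c(e+\varepsilon)$.
\end{proof}

\begin{lemma}
\label{avoid}
Assume that $r\geq2$.
For any $e_1\in R^n$ and $l\geq0$, there is $e\in e_1+\pi^lR^n$ such that
$c(e)$ has reduced rank at least $3$ at every point of $\Spec R[1/\pi]$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the closed subset of the affine $n$-space over $R[1/\pi]$ where
$c(e)$ has reduced rank at most $2$.
Its fibers have codimension at least $2$.
Indeed, over an algebraically closed field, $e$ is a linear map from a
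$4$-space to a quadratic space of dimension $4r$, and $c(e)$ is its Gram
matrix.
The non-injective maps have codimension $4r-3$.
On the injective maps the Gram map is smooth, and the symmetric matrices of
rank at most $2$ have codimension $3$.

The ring $R[1/\pi]$ has dimension $1$.
For finitely many of its maximal ideals $\fq$, the image of $\pi^lR$ in the
product of the residue fields contains a product of infinite sets.
So we can impose finitely many non-empty open conditions, at such $\fq$ and at
the generic point.

We may thus assume that $e_1\notin\Xi$ at the generic point.
Then $e_1\in\Xi$ at only finitely many $\fq$.
Choose $e_2\in R^n$ such that $e_1+e_2\notin\Xi$ at these $\fq$, and such that
the line $e_1+se_2$ misses $\Xi$ at the generic point.
The latter is possible by the codimension bound.
This line meets $\Xi$ over finitely many maximal ideals, and in finitely many
points over each.
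It remains to choose $s\in\pi^lR$ avoiding these points.
\end{proof}

\begin{prop}
\label{vector}
Assume that $r\geq2$ and that $h$ contains a hyperbolic plane over every test
field.
Then there are a subform $\qf c$ of $W$ and a finite set $B\subset\Sigma$
containing all crossings, with the following properties, where $Z:=Z_c$.
\begin{enumerate}
\item
For each component $w$ of $\Sigma$, there is $\zeta_w\in Z_w^\times$ with
$\cores([Q_c]\cdot(\zeta_w))=\eta$.
For each sheet $v$ over $w$, the residue $\partial_v([Q_c]\cdot(\zeta_w))$ has
non-zero local invariants only above $B$.
\item
For each $P\in B$, we have $\eta\in\Lambda_{F_P}(c)$.
\item
For each $P\in B$, the algebra $Q_c$ is unramified at the sheets over the
primes at $P$ outside $\Sigma$.
\item
Let $w$ be a component of $\Sigma$ with two sheets, at both of which $Q_c$ is
ramified.
Then there are a point $P\in B\cap w$ which is not a crossing, and an element
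$t\in\hO_P$ prime to $\Sigma$, such that $[Q_c]\cdot(t)\in H^3(Z_P)$ has
trivial corestriction and has non-zero invariants exactly at the two sheets
over $w$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a vector $e$ {\em good} over a field $E$ if $c(e)$ is invertible and
$\xi_E$ represents $-c(e)$.
This depends only on the isometry class of $\qf{c(e)}$.
Consider the variety
$$
\cV:=\{(e,e')\in D^r\times D^2\mid c(e)+\xi(e',e')=0,\ \delta(e)\ne0\}.
$$
It is dense and open in a $\mathrm{GL}_1(D)$-torsor over the variety $Y$ from
the proof of Lemma \ref{points}.
So it is smooth, and it is rational over any field over which $h$ contains a
hyperbolic plane.
This applies to each $F_w$ and, by Lemma \ref{points}, to each $F_P$.

\smallskip
{\em Step 1: the curves.}
Choose a good vector over $F_w$ for each component $w$ of $\Sigma$.
The isometry class of $\qf{c(e)}$ is locally constant in $e$.
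By weak approximation we find $e_0\in D^r$ which is good over all these fields.
Put $c_0=c(e_0)$.
By Proposition \ref{criterion}(1) there are
$\zeta_w\in(Z_{c_0}\otimes F_w)^\times$ with
$\cores([Q_{c_0}]\cdot(\zeta_w))=\eta$.

Suppose that $Z_{c_0}$ has two sheets over $w$, and that $Q_{c_0}$ has non-zero
residues $\chi_1,\chi_2\in H^1(\kappa(w))$ at them.
By Chebotarev's theorem there is a point of $w$, not a crossing, which is inert
for both $\chi_1$ and $\chi_2$.
We choose one such point $P$ for each such $w$, and call it {\em auxiliary}.
The residue $\chi_1+\chi_2$ of $D$ vanishes at the place $P$, so that $D$ is
split over $F_P$.

Let $B$ consist of the crossings, the auxiliary points, the points below the
non-zero local invariants of the classes
$\partial_v([Q_{c_0}]\cdot(\zeta_w))$, and at least one point on each
component.
Define $R$, $\pi$, and $\Delta$ as above.
Multiplying $e_0$ by a scalar, we assume that $e_0\in R^n$.
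Fix an integer $N$ greater than the order of $\Delta(e_0)$ along every
component of $\Sigma$.

\smallskip
{\em Step 2: the points.}
For each $P\in B$ we define $s_P\in\hO_P$, prime to $\pi$, and
$g_P\in\hO_P^{\,n}$.

Let $P$ be a crossing.
Weak approximation holds for the rational variety $\cV$ over $F_P$.
So there is a good vector over $F_P$ which is congruent to $e_0$ modulo $\pi^N$
at both branches of $\Sigma$.
Write it as $e_0+\pi^Ng_P/s_P$.

Let $P$ be auxiliary.
Choose $t$ such that $\pi,t$ are local parameters at $P$, and put $s_P=t$.
The residue field of the prime $(t)$ is a local field which splits $D$.
Over it, $W$ is a quadratic form of dimension $4r\geq8$, so it has a hyperbolic
subform of dimension $4$.
Choose $g_P$ such that $\qf{c(g_P)}$ is non-degenerate and hyperbolic over this
residue field.

At the other points of $B$, put $s_P=1$ and $g_P=0$.

\smallskip
{\em Step 3: approximation.}
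Let $M$ be a large integer.
Choose $s\in R$ and $g\in R^n$ congruent to $s_P$ and $g_P$ modulo $\fm_P^M$
for all $P\in B$, and put
$$
e:=se_0+\pi^Ng,\qquad c:=c(e).
$$
Changing $g$ by an element of $\pi^MR^n$, we arrange that $e$ satisfies the
conclusion of Lemma \ref{avoid}.
We check (1)--(4) for $M$ large enough.

\smallskip
(1)
The element $s$ is prime to $\pi$.
Lemma \ref{hensel}, applied to $e_0$ and $\varepsilon=\pi^Ng/s$, shows that
$\qf c\simeq\qf{c_0}$ over $F_w$ for every component $w$.
In particular, $c$ is invertible.
We transport the $\zeta_w$ along these isometries.

\smallskip
(2)
By Lemma \ref{points} and Proposition \ref{criterion}(1), it suffices to show
that $\qf c\perp\xi$ contains a hyperbolic plane over every test field $E$.
This is clear if $\xi_E$ is hyperbolic, and also if $E$ contains $F_w$ for a
component $w$ of $\Sigma$.
By Lemma \ref{skeleton}, we may assume that the valuation $v$ of $E$ is
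monomial and centered at a crossing $P$.

The vector $e_P:=s_Pe_0+\pi^Ng_P$ is good over $F_P\subset E$.
Since $\Delta$ is homogeneous of degree $32$, we have
$\Delta(e_P)\equiv s_P^{32}\Delta(e_0)$ modulo $\pi^N$.
So $\Delta(e_P)$ has order less than $N$ along both branches of $\Sigma$.
By (\ref{bound}) there is a constant $C_0$, independent of $v$ and $M$, with
$$
v(s_P)\leq C_0\,v(\fm_P),\qquad
v(\Delta(e_P))\leq Nv(\pi)+C_0\,v(\fm_P).
$$
For $M>33C_0$ we get $v(s)=v(s_P)$ and
$$
v(\Delta(se_P))\leq Nv(\pi)+33C_0\,v(\fm_P)<Nv(\pi)+Mv(\fm_P).
$$
On the other hand, $s_Pe-se_P=\pi^N(s_Pg-sg_P)$ has coordinates in
$\pi^N\fm_P^M$.
By Lemma \ref{hensel}, $\qf c\simeq\qf{c(e_P)}$ over $E$.
So $e$ is good over $E$.

\smallskip
(3)
Let $\fp$ be a prime at $P$ outside $\Sigma$.
Then $c$ is integral at $\fp$, and its reduction has reduced rank at least $3$.
Pass to the local ring of the Severi-Brauer scheme of $D$ at the generic point
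of its fiber over $\fp$.
This extension is unramified, and the residue field extension is regular, so it
is injective on residues of Brauer classes.
Now $\qf c$ is similar to a quadratic form $\qf{u_1,u_2,u_3,*}$ with units
$u_i$.
Hence $Q_c$ is extended from $(-u_1u_2,-u_1u_3)$ and is unramified.

\smallskip
(4)
Since $\qf c\simeq\qf{c_0}$ over $F_w$, the curve $w$ carries an auxiliary
point $P$.
Let $t$ be as in Step 2.
The corestriction $[D]\cdot(t)$ vanishes because $D$ is split over $F_P$.
At the two sheets over $w$, the residues of $[Q_c]\cdot(t)$ are
$\chi_i\cdot(\bar t)$.
They are non-zero, as $\chi_i$ is unramified and non-trivial at $P$ and
$\bar t$ is a uniformizer.

Modulo $t$, we have $e\equiv\pi^Ng_P$ to order $M$.
So for large $M$ the reduction of $\qf c$ at the prime $(t)$ is non-degenerate
and hyperbolic.
Then $Q_c$ is split over the completion at $(t)$, and the invariants there are
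$0$.
At the remaining sheets, $t$ is a unit and $Q_c$ is unramified by (3).
\end{proof}

\section{Anisotropy theorem}

\begin{prop}
\label{global}
Let $h=W\perp\xi$, where $W$ has rank at least $2$.
If $h$ contains a hyperbolic plane over every test field, then $h$ is
isotropic.
\end{prop}

\begin{proof}
Take $c$, $Z$, $B$, and $\zeta_w$ as in Proposition \ref{vector}.
By Proposition \ref{criterion}(2), it is enough to show that
$\eta\in\Lambda_F(c)$.
For each $P\in B$, choose $\zeta_P\in Z_P^\times$ such that
$\alpha_P:=[Q_c]\cdot(\zeta_P)$ has corestriction $\eta$.
We modify the $\zeta_P$ three times, keeping this property.

First, let $\fp$ be the branch at $P$ of a component $w$ of $\Sigma$.
The field $F_\fp$ contains both $F_w$ and $F_P$.
By Lemma \ref{norms}, $\zeta_w/\zeta_P$ is a product of reduced norms of
elements of $Q_c$ and of $D$ over $F_\fp$.
Approximate these elements over $F_P$, at all branches of $\Sigma$ at once, and
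multiply $\zeta_P$ by the reduced norms of the approximations.
This does not change $\cores\alpha_P$, and we obtain:
\begin{equation}
\label{even}
\text{$\zeta_P/\zeta_w$ has even order at each sheet over $\fp$.}
\end{equation}
The next two modifications multiply $\zeta_P$ by elements prime to $\Sigma$, so
they preserve (\ref{even}).

Second, let $\fp$ be a prime at $P$ outside $\Sigma$.
By Proposition \ref{vector}(3), the residue of $\alpha_P$ at a sheet over $\fp$
is the order of $\zeta_P$ times the class of the reduction of $Q_c$.
The invariants over $\fp$ have sum $0$, since $\eta$ is unramified at $\fp$.
Suppose that they are not all $0$.
Then there are two sheets, $\zeta_P$ has odd order at both, and both reductions
of $Q_c$ are non-split.
The residue field of $\fp$ is local, so the two reductions are isomorphic, and
this field splits $D$.

Let $f$ be the product of generators of these finitely many primes.
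By Lemma \ref{f}, we may assume that $[D]\cdot(f)=0$ after multiplying $f$ by a
constant.
Replace $\zeta_P$ by $f\zeta_P$.
Now $\alpha_P$ has non-zero invariants only over $\Sigma$.

Third, consider the sums $n_v$ of Lemma \ref{glue} for the sheets $v$ over a
component $w$.
The class $\eta$ vanishes over $F_P$ for $P\notin B$.
Hence $\sum_vn_v$ is the sum of the local invariants of $\partial_w\eta$, which
is $0$.
If $Q_c$ is unramified at $v$, then by (\ref{even}) and Proposition
\ref{vector}(1), $n_v$ is the sum of the local invariants of
$\partial_v([Q_c]\cdot(\zeta_w))$, which is also $0$.

So some $n_v$ can be non-zero only if $w$ has two sheets, $Q_c$ is ramified at
both, and $n_v=1$ at both.
In this case we take $P$ and $t$ from Proposition \ref{vector}(4) and replace
$\zeta_P$ by $t\zeta_P$.
This changes $n_v$ at the two sheets over $w$ and changes no other invariant.
We have now arranged that all $n_v$ vanish.

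Let $\alpha\in H^3(Z)$ be given by Lemma \ref{glue}.
Along every curve of $\cX$, the residues of $\cores\alpha$ and of $\eta$ have
the same local invariants.
By Theorem \ref{kato}(2), $\cores\alpha=\eta$.

We claim that $\alpha$ is a multiple of $[Q_c]$ over the completion at every
divisorial valuation $v$ of $Z$.
This follows from Lemma \ref{glue}(2) and (3), unless $v$ is a sheet over a
component $w$ of $\Sigma$.
In that case let $\chi\in H^1(\kappa(v))$ be the residue of $Q_c$, and put
$$
\beta:=\partial_v\big(\alpha-[Q_c]\cdot(\zeta_w)\big)\in H^2(\kappa(v)).
$$
At a place not above $B$, the class $\beta$ vanishes.
At a place above $P\in B$, it is the residue of $[Q_c]\cdot(\zeta_P/\zeta_w)$,
which is a multiple of $\chi$ by (\ref{even}).
By the Hasse principle for Brauer groups of global fields, $\beta$ is split by
the extension of degree at most $2$ defined by $\chi$.
Thus $\beta=\chi\cdot(\bar g)$ for some unit $g$.
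Over the completion at $v$, the classes $\alpha$ and $[Q_c]\cdot(g\zeta_w)$
have the same residue and are therefore equal.
This proves the claim.

Theorem \ref{ps}, applied to the factors of $Z$, gives
$\alpha=[Q_c]\cdot(\zeta)$ with $\zeta\in Z^\times$.
Hence $\eta\in\Lambda_F(c)$.
\end{proof}

\begin{thm}[{\bf Anisotropy Theorem}]
\label{main}
Let $F$ be a field of odd characteristic $p$ and of transcendence degree at
most $2$ over $\F_p$.
Let $\sigma$ be an anisotropic involution of the first kind on a central simple
$F$-algebra $A$.
\begin{enumerate}
\item
The involution $\sigma$ is anisotropic over every finite field extension of $F$
of odd degree.
\item
If $\sigma$ is orthogonal, it is anisotropic over the function field of the
Severi-Brauer variety of $A$.
If $\sigma$ is symplectic, it is anisotropic over the function field of the
variety of right ideals of reduced dimension $2$ in $A$.
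\end{enumerate}
\end{thm}

\begin{proof}
By the Isotropy Theorem \cite{Kiso}, isotropy over the function field in (2)
implies isotropy over an odd degree extension.
So it suffices to prove (1).

Suppose that $\sigma$ is isotropic over an odd degree extension $L/F$.
All the data are defined over a finitely generated subfield, so we may assume
that $F$ is finitely generated.
By Springer's theorem and \cite{PSS}, the index of $A$ is greater than $2$.
Then $F$ is the function field of a surface over a finite field.
By \cite{Lie}, the index of a central simple $F$-algebra divides the square of
its exponent.
So $A$ has index $4$, and by Albert's theorem it is Brauer-equivalent to a
biquaternion division algebra $D$.

The involution $\sigma$ is adjoint to a hermitian form $h$ with respect to an
involution on $D$ of the same type.
Let $m$ be the rank of $h$.
Since $D_L$ is a division algebra, $m\geq2$.
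If $m=2$, then $h_L$ is hyperbolic, contradicting \cite{BL}.
So $m\geq3$.

Assume that $\sigma$ is orthogonal, and take $\theta$ as the involution on $D$.
By Proposition \ref{decomp}, we have $h\simeq W\perp\xi$.
If $m\geq4$, then $h$ is isotropic by Lemma \ref{larmour} and Proposition
\ref{global}, a contradiction.
The case $m=3$ is contained in \cite{BQ}, and can also be seen as follows.
Here $W=\qf c$, and $\eta_L\in\Lambda_L(c)$ by Proposition \ref{criterion}(1).
Taking the corestriction to $F$ gives $\eta\in\Lambda_F(c)$, so that $h$ is
isotropic by Proposition \ref{criterion}(2).

Assume that $\sigma$ is symplectic.
The symmetric elements of $D$ form a space of dimension $6$.
So isotropy of $h$ amounts to $6$ quadratic equations in $16m$ variables.
As $F$ is $C_3$, we get $m=3$.
Write $h_L\simeq\qf{c,1,-1}$, and let $\sigma_c$ be the involution on $D_L$
adjoint to $\qf c$.
By \cite[\S15.C]{KMRT}, $(D_L,\sigma_c)$ is the even Clifford algebra of the
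$5$-dimensional quadratic form $s_c(x)=x^2$ on its symmetric elements of trace
$0$.

Let $T$ be the quadratic form $\Trd(x^2)$ on the $\sigma$-symmetric elements of
$A$, and let $T_D$ be the form $\Trd(x^2)$ on $D$.
Decompose $T_L$ into weight spaces for the split torus of the hyperbolic plane.
The non-zero weights give a hyperbolic form, and weight $0$ gives
$\qf1\perp s_c\perp\qf2\otimes(T_D)_L$.
So the Witt class of $s_c$ is defined over $F$.
By Springer's theorem, $s_c$ itself is defined over $F$.
Its even Clifford algebra over $F$ becomes isomorphic to $D$ over $L$, and is
therefore isomorphic to $D$.

It follows that $\qf c$ is similar to $\qf{c_0}_L$ for some $c_0\in D$.
Thus $\sigma$ becomes isomorphic over $L$ to the involution adjoint to
$\qf{c_0,1,-1}$.
Involutions of the first kind which are isomorphic over an odd degree extension
are isomorphic, by a theorem of Lewis (see \cite{BQ}).
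So $\sigma$ is isotropic, a contradiction.
\end{proof}

Applying Theorem \ref{main} to the anisotropic part of an involution, we get:

\begin{cor}
Over a field as in Theorem \ref{main}, the Witt index of an orthogonal
involution equals the Witt index of the quadratic form to which it is adjoint
over the function field of the Severi-Brauer variety.
\qed
\end{cor}

\end{document}
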